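\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[proposition]{Definition}

\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\LT}{\mathsf{LT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\tilde{\mathcal{F}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{\bf An $n^{9/4+o(1)}$ upper bound for the relaxation time of edge rotations on planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
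\maketitle

\begin{abstract}
The edge rotation chain on rooted planar maps with $n$ edges is known to have a spectral gap between constant multiples of $n^{-11/2}$ and $n^{-5/4}$. We raise the lower bound to $n^{-9/4-o(1)}$, which reduces the bound on the mixing time from $O(n^{13/2})$ to $n^{13/4+o(1)}$. The same estimates hold for edge flips on rooted quadrangulations, whether or not the root edge may be flipped. The proof slides large parts of a map along geodesics, where earlier proofs moved one face at a time.
\end{abstract}

\section{Introduction}

This paper is about the time it takes for a planar map to become uniformly random when it is modified one edge at a time.

The best known question of this kind concerns triangulations of a convex $n$-gon, where a step flips a random diagonal. Aldous \cite{Ald94} conjectured a relaxation time of order $n^{3/2}$, and Molloy, Reed and Steiger \cite{MRS} proved a lower bound of that order for the mixing time. McShine and Tetali \cite{MT} obtained the upper bound $O(n^5\log n)$. Up to logarithmic factors, this was lowered to $n^3$ by Eppstein and Frishberg \cite{EF}, and recently to $n^2$ by Alev, Frishberg, Sarantis and Tetali \cite{AFST}.

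Less is known on the sphere. Budzinski \cite{Bud} showed that flips on triangulations need order $n^{5/4}$ steps to mix. For the flip chain $\F^n$ on rooted quadrangulations with $n$ faces, Caraceni and Stauffer \cite{CS} placed the spectral gap between constant multiples of $n^{-11/2}$ and $n^{-5/4}$. Caraceni \cite{Car} then introduced the edge rotation chain $\R^n$ on rooted planar maps with $n$ edges. That paper identifies $\R^n$ with the variant $\FF^n$ of $\F^n$ in which the root edge is never flipped, and proves the same two bounds for it. The growth schemes behind these results have since been extended to other classes of maps \cite{CSgrow}, but to our knowledge the exponent $11/2$ has not been improved. We prove the following.

\begin{theorem}\label{main}
Let $\nu_n$ be the common spectral gap of $\R^n$ and $\FF^n$. There is a constant $C$ such that, for all $n\geq2$,
\[
\nu_n\geq n^{-9/4}\exp\bigl(-C(\log n)^{2/3}\bigr).
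\]
The spectral gap of $\F^n$ satisfies the same bound. Consequently, all three chains have mixing time at most $n^{13/4+o(1)}$.
\end{theorem}

The relaxation time therefore lies between $cn^{5/4}$ and $n^{9/4+o(1)}$. We do not determine its exponent.

The canonical paths of \cite{CS,Car} take one object apart and build another, a single leaf or face at a time. We instead move whole subtrees of the labelled tree that encodes a quadrangulation. A subtree with $r$ edges typically corresponds to a region of perimeter about $r^{1/4}$, and about that many local changes shift this region along a geodesic. Two kinds of atypical maps stand in the way. Maps with a large degree are removed by a direct argument. Maps with long geodesics are avoided by revealing the tree from the root, and only rearranging parts that have not yet been revealed.

Several ideas come from earlier work. Decomposing a Catalan structure recursively and comparing the classes by flows is the strategy of \cite{EF}, and paying for typical rather than worst-case paths is central to \cite{AFST}. Our growth procedure for trees is a discrete version of Aldous' line-breaking construction \cite{Ald91}. Cutting a map along a geodesic and regluing it with a shift goes back to Bettinelli \cite{Bet}, and Lemma~\ref{inject} uses a standard argument on orientations, as in Propp \cite{Propp}.

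Section~\ref{sec:chains} defines the chains. Section~\ref{sec:degrees} deals with large degrees, and Section~\ref{sec:surgery} shows that in their absence any bounded local change can be made by few rotations. Section~\ref{sec:trees} introduces labelled trees, and Section~\ref{sec:growth} bounds the variance of a function in terms of two kinds of moves on them. Section~\ref{sec:paths} builds canonical paths for these moves, and Section~\ref{sec:final} completes the proof.

\section{Planar maps, quadrangulations and the two chains}\label{sec:chains}

Let $\sM_n$ be the set of planar maps with $n$ edges and a root corner. Let $\sQ_n$ be the set of quadrangulations of the sphere with $n$ faces and an oriented root edge. Colour the vertices of $q\in\sQ_n$ properly in black and white, so that the root edge starts at a black vertex. Tutte's bijection \cite{Tut} sends $q$ to the map $m\in\sM_n$ formed by the black diagonals of its faces. The black vertices, white vertices, faces and edges of $q$ correspond to the vertices, faces, edges and corners of $m$, and the degree of a vertex of $q$ is that of the corresponding vertex or face. We identify $q$ with $m$.

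If an edge $e$ of $q$ separates two faces, its two flips $q^{e,\pm}$ replace it by one of the other two diagonals that cut their union into quadrangles. Otherwise $e$ has an endpoint of degree one, and both flips reattach that endpoint to the remaining vertex of the face. The chain $\FF^n$ picks one of the $2n-1$ non-root edges uniformly and moves to $q^{e,+}$, $q^{e,-}$ or $q$ with equal probabilities. The chain $\F^n$ may also pick the root edge.

By \cite[Section 4]{Car}, the flips of $\FF^n$ correspond to the \emph{rotations} of $\R^n$, which we describe as follows. Draw the root of $m$ as a \emph{leg}, that is, a dangling half-edge in the root corner. A rotation takes a corner not containing the leg, and slides one of the two half-edges bounding it along the other edge, to that edge's far end. If the corner is the tip of a pendant edge or the inside of an empty loop, the rotation turns one of these into the other. Reversing the root edge of $q$ commutes with flips and exchanges the colours, so every statement about vertices of $m$ has a \emph{dual} about faces.

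Functions on $\sQ_n$ are integrated against the uniform measure. Set
\[
\cE(f)=\frac1{|\sQ_n|}\sum_{q}\ \sum_{e\text{ non-root}}\ \sum_{\pm}\bigl(f(q)-f(q^{e,\pm})\bigr)^2,
\qquad\text{so that}\qquad
\nu_n=\inf_f\frac{\cE(f)}{6(2n-1)\Var f}.
\]
Our aim is to show that $\Var f\leq n^{5/4+o(1)}\cE(f)$. Throughout, $n$ is large, $C$ and $c$ denote positive absolute constants, and ``bounded'' means bounded by such a constant.

\section{Discarding vertices of large degree}\label{sec:degrees}

Let $L_d(q)$ be the number of vertices of $q$ of degree at least $d$. Fix a function $f$ and write $\alpha(d)=\E[f^2L_d]$ for real $d>0$.

\begin{lemma}\label{recursion}
There is a constant $C_0\geq100$ such that, whenever $d\geq\Lambda\geq100$,
\[
\alpha(d)\leq C_0d^4\cE(f)+\frac{C_0}{\Lambda}\,\alpha(d/4)+\frac{C_0}{d}\,\alpha(d/\Lambda).
\]
\end{lemma}

\begin{proof}
By duality it is enough to bound the contribution of the vertices of $m$. Call a vertex or face of $m$ \emph{small} if its degree is less than $d/\Lambda$ and it does not contain the leg. Call an edge \emph{light} if it is a non-loop with a small endpoint, or a non-bridge bordering a small face.

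Take a spanning tree of $m$. Its non-light edges form a forest on the vertices that are not small. The remaining non-light edges form a dual forest on the faces that are not small. Hence at most $L_{d/\Lambda}$ edges are not light. Call a vertex of degree at least $d$ \emph{good} if at least half of its half-edges belong to light edges. At most $4L_{d/\Lambda}/d$ vertices of degree at least $d$ fail to be good, which accounts for the last term.

Given a good vertex $u$, choose uniformly one of its half-edges belonging to a light edge $e$, and an integer $k\in[d/4,d/3]$. We rotate in two phases.
\begin{itemize}
\item If $e$ has a small endpoint, slide all the other half-edges of that endpoint along one side of $e$ to $u$. Otherwise, slide the far end of $e$ around a small face until $e$ is an empty loop, and turn this loop into a pendant edge. In both cases at most $d/\Lambda+1$ rotations make $e$ a pendant edge at $u$.
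\item Slide $k$ consecutive half-edges of $u$, starting next to $e$, to the tip of $e$. Since $u$ still has degree at least $d-1\geq2k$, one of the two directions around $u$ avoids the leg.
\end{itemize}
This yields a map $m'$ with a marked vertex of degree $k+1\in[d/4,d]$. Each choice had probability at most $C/d^2$, and
\[
f(m)^2\leq2f(m')^2+Cd\sum(\nabla f)^2,
\]
where the sum is over the rotations performed and $\nabla f$ is the change in $f$.

Average this over the choices, and sum over $m$ and $u$. A given rotation occurs in at most $Cd^3$ sequences: up to a bounded number of options, it identifies $e$, and it remains to specify $k$ and the number of slides made so far in each phase. This gives the first term. A given marked map $m'$ arises from at most $Cd\cdot d/\Lambda$ sequences, since we need only specify $e$ at the marked vertex, the length of the first phase, and a bounded number of options. This gives the second term.
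\end{proof}

For the rest of the paper, set
\[
p=\lceil(\log n)^{1/3}\rceil,\qquad \Lambda=4^{p+1}C_0,\qquad d_0=4C_0\Lambda^p,\qquad D=d_0\,n^{10/p}.
\]
Then $\log D$ is of order $(\log n)^{2/3}$. We write $a\lesssim b$ for $a\leq CD^Cb$. A quantity is \emph{negligible} if it decays faster than every power of $n$.

\begin{proposition}\label{degrees}
For every $f$ we have $\E[f^2L_D]\leq2C_0D^4\cE(f)+n^{-8}\,\E f^2$.
\end{proposition}

\begin{proof}
Let $M=\sup_{0<d\leq D}d^p\alpha(d)$. For $d<d_0$ we have $d^p\alpha(d)\leq d_0^p(n+2)\E f^2$. For $d_0\leq d\leq D$, Lemma~\ref{recursion} gives $d^p\alpha(d)\leq C_0D^{p+4}\cE(f)+M/4+M/4$. Thus $M\leq2C_0D^{p+4}\cE(f)+d_0^p(n+2)\E f^2$. Divide by $D^p$.
\end{proof}

From now until Section~\ref{sec:final}, \emph{$g$ is a function on $\sQ_n$ that vanishes on every quadrangulation with a vertex of degree at least $D$.}

\section{From edge rotations to local surgeries}\label{sec:surgery}

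\begin{df}
Let $G$ be a connected set of at most $K$ edges of $q\in\sQ_n$. Cutting along $G$ leaves a collection of discs. A \emph{surgery} is a triple $(q,G,q')$, where $q'\in\sQ_n$ is obtained by gluing these discs together again, respecting colours and orientation. If the root edge belongs to $G$, any reglued edge may be the new root. Otherwise the root is kept.
\end{df}

Here $K$ is an absolute constant, large enough for all our uses of Lemma~\ref{local}. Set
\[
\cS(g)=\frac1{|\sQ_n|}\sum_{(q,G,q')}\bigl(g(q)-g(q')\bigr)^2.
\]
A surgery changes the maximum degree by a bounded factor. So in every non-zero term, both $q$ and $q'$ have all degrees at most $CD$.

\begin{proposition}\label{surgery}
We have $\cS(g)\lesssim\cE(g)$.
\end{proposition}

\begin{proof}
To \emph{remove} an edge of a map is to delete a non-bridge or to contract a non-loop. To \emph{insert} an edge is the converse: we join two corners of a face, or split a vertex at two of its corners. The two corners may coincide, and the leg divides its corner into two. We first express a surgery through these operations, and then express them through rotations.

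\emph{Two basic moves.} Suppose two edges of $q$ join a vertex $o$ to distinct vertices $a,a'$. A \emph{switch} cuts both edges and reglues them so that $a$ and $a'$ merge and $o$ splits. In $m$, this amounts to inserting an edge and then removing it in the other way.

A \emph{relocation} takes out the region enclosed by a cycle of length two, and puts it into another edge of $q$ that has an endpoint in common with the cycle. By duality we may assume this endpoint is black. In $m$, the region is then a submap $B$ attached at one vertex, and the cyclic order $(B,P,Q)$ at that vertex must become $(P,B,Q)$. Insert a loop $e$ around $B$, obtaining $(e,B,\bar e,P,Q)$. Split the vertex into $(e',B,\bar e,P)$ and $(\bar e',Q,e)$. Contract $e$, obtaining $(P,e',B,\bar e',Q)$, and delete $e'$. So a relocation consists of two insertions followed by two removals. This also works when $B$ is just the leg.

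\emph{Every surgery is a bounded sequence of basic moves.} If the root edge is in $G$, thicken it into an empty disc of perimeter two, which represents the leg. We show by induction on the total perimeter that any two gluings of the discs into a sphere are connected by basic moves along the cuts.

Suppose a disc has perimeter at least four. Take two consecutive sides of it, meeting at $o$, and let $a,a'$ be their other endpoints in a given gluing. If $a\neq a'$, a switch glues the two sides to each other. If $a=a'$ and they are not yet glued to each other, they form a cycle of length two. Relocate the region it encloses, on the side away from the disc, into the edge carrying the next side of the disc. Thus both gluings can be transformed so that these two sides are glued together, and the induction hypothesis applies. If all discs have perimeter two, a gluing is just a cyclic order of the discs between two vertices, and relocations connect all such orders.

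\emph{Avoiding maps with more than $n$ edges.} Suppose $m_1$ and $m_2$ come from the same map $m^+$ by removing edges $e_1$ and $e_2$, possibly equal. A spanning tree prescribes a removal for every edge: contract it if it is in the tree, and delete it otherwise. These removals commute. Choose spanning trees $\tau_1,\tau_2$ that prescribe the two given removals and are equal or differ by one exchange involving $e_2$. Among the four edges nearest to $e_1$ there is one outside $\{e_1,e_2\}\cup(\tau_1\triangle\tau_2)$. Removing it from $m^+$ as prescribed gives a map $m_3$, which is reached from each of $m_1,m_2$ by a removal followed by an insertion.

Apply this first at size $n+2$ and then at size $n+1$. The surgery becomes a bounded sequence of steps, each of which removes an edge from a map in $\sM_n$ and inserts one. All of this takes place at bounded distance from $G$.

\emph{Passing to rotations.} Fix $m_0\in\sM_{n-1}$. Any splitting of a vertex $u$ of $m_0$ can be turned into a pendant edge at $u$, by sliding half-edges along the new edge away from an endpoint that does not carry the leg. A pendant edge passes a neighbouring half-edge if we slide that half-edge to its tip and back along the other side. So any two splittings of $u$ are joined by $O(\deg u)$ rotations. The dual statement holds for faces, and a pendant edge and an empty loop in the same corner differ by one rotation. Hence any two insertions at bounded distance from each other are joined by $O(D)$ rotations, when degrees are $O(D)$.

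We have joined $q$ to $q'$ by $O(D)$ rotations. Given one of them, $q$ is recovered by a bounded number of insertions and removals at bounded distance from it, and $G$ is also at bounded distance. As all degrees are $O(D)$, each rotation is used by at most $CD^C$ surgeries. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{Labelled trees}\label{sec:trees}

We need Schaeffer's construction in a form that allows the corners of a vertex to carry different labels. Let $t$ be a plane tree with $n$ edges and corners $c_0,\dots,c_{2n-1}$ in cyclic contour order. Give the corners integer \emph{heights} with $H(c_{i+1})\geq H(c_i)-1$, such that corners of the same vertex have heights of equal parity. Add a vertex $\delta$ of height $\min H-1$.

The \emph{successor} $s(c)$ is the next corner of height $H(c)-1$, or $\delta$ if there is none. The \emph{chain} of $c$ is $c,s(c),s^2(c),\dots$. Join every corner to its successor by non-crossing arcs, and erase the tree. We obtain a bipartite planar map $\Phi(t)$, pointed at $\delta$. Vertices of even height are black, and the root is the arc from $c_0$, oriented away from its black end.

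Each edge of $t$ lies in a face of its own. Suppose the contour step from $c_i$ to $c_{i+1}$ changes the height by $d$. The part of the face along this step is bounded by the arc from $c_i$, followed by $d+1$ arcs of the chain of $c_{i+1}$ traversed backwards. We record this as $\dn\up^{d+1}$. In particular, an edge whose two steps change the height by $d$ and $d'$ lies in a face of degree $4+d+d'$.

Concatenating over all steps gives the cyclic \emph{word} of $t$. It is a walk with steps $\pm1$, whose letters are the sides of the arcs. The two sides of an arc are a letter $\up$ and the next letter $\dn$ between the same two heights. A \emph{Dyck factor} is a part of the word that returns to its initial height without going below it. Its letters are matched among themselves, so it starts and ends at the same vertex of $\Phi(t)$.

We call $t$ a \emph{labelled tree} if the height is a function $\ell$ of the vertex. Let $\LT_n$ be the set of labelled trees with $n$ edges and root label $0$ or $1$. The Cori--Vauquelin--Schaeffer theorem \cite{Sch} says that $\Phi$ is a bijection from $\LT_n$ to the set of elements of $\sQ_n$ with a distinguished vertex. Thus $|\LT_n|=(n+2)|\sQ_n|$, and we regard $g$ as a function of a uniform $t\in\LT_n$.

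We will also use trees for which $\Phi(t)$ has one digon, one hexagon and $n-2$ quadrangles. Such a tree defines an element of $\sQ_n$ too: merge the two edges of the digon, and cut the hexagon into two quadrangles by any fixed rule.

\begin{lemma}\label{inject}
The rooted pointed map $\Phi(t)$ determines $t$, with its heights up to an even additive constant.
\end{lemma}

\begin{proof}
Orient each arc towards the successor. Going around a face in the direction used above, we traverse exactly two arcs forwards. Their tails are the ends of the tree edge in that face, and the numbers of backward arcs give the height changes. So it is enough to show that the orientation is determined.

Take two such orientations of the same pointed map. Give an oriented edge the value $1$ if it agrees only with the first, $-1$ if it agrees only with the second, and $0$ otherwise. These values sum to zero around each face, so they are the increments of a function on the vertices. This function is non-decreasing along directed paths of the first orientation, and non-increasing along those of the second. In both, every vertex has a directed path to $\delta$. Hence the function is constant.
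\end{proof}

\begin{lemma}\label{local}
Let $t,t'$ define quadrangulations $q,q'\in\sQ_n$. Erase some Dyck factors from the word of $t$, and the same factors from that of $t'$, where they may be placed differently and shifted by even heights. Suppose that:
\begin{itemize}
\item the remaining words agree, heights included, outside one window of bounded length, or outside two such windows that contain sides of a common face of $\Phi(t)$;
\item every face of $\Phi(t)$ with no side in a window is a face of $\Phi(t')$, with the same colours;
\item the letter leaving the root corner is the same in both words, or lies in a window in both.
\end{itemize}
Then there is a surgery $(q,G,q')$ such that $G$ contains every edge around or inside a face of $\Phi(t)$ that meets a window.
\end{lemma}

\begin{proof}
Two letters outside the windows that are matched in $t$ remain matched in $t'$, unless their arc passes over a window at a level visited by the corresponding window of $t'$. Such an arc lies on the descending path formed by the first passages to lower heights after the start of the window, within a bounded number of steps. Cut along these initial segments, and cut out every quadrangle that comes from a face meeting a window. The set of cut edges is bounded and connected, because the letters of a window form a walk in $\Phi(t)$. All discs other than the cut-out quadrangles appear unchanged in $q'$. Since $q'$ also has $n$ faces, it is a regluing of the same discs.
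\end{proof}

\section{Growing trees and decomposing the variance}\label{sec:growth}

\subsection{Two kinds of moves}

The \emph{type} of an edge in a labelled tree is $+$ if the label increases from parent to child. Otherwise it is the colour of the child. Given the colour of the parent, the three types correspond to the three possible increments. So for a uniform $t\in\LT_n$, the shape, the colour of the root and the types are independent and uniform. Types are convenient because surgeries cannot recolour a large region, whereas changing a type only changes colours along edges of type $+$.

A labelled tree with corners $c_0,c_1,\dots$ is \emph{typical} if the following hold.
\begin{itemize}
\item[(T1)] The tree distance between $c_i$ and $c_j$ is at most $D|i-j|^{1/2}$ for all $i,j$.
\item[(T2)] $|\ell(c_i)-\ell(c_j)|\leq D|i-j|^{1/4}$ for all $i,j$.
\item[(T3)] Every vertex has degree at most $D$, and every connected set of edges of type $+$ has at most $D$ vertices.
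\end{itemize}

\begin{lemma}\label{typical}
Uniformly in $b\leq n$, a uniform labelled tree with $b$ edges fails to be typical with negligible probability.
\end{lemma}

\begin{proof}
Its shape is a critical geometric Galton--Watson tree conditioned on an event of probability at least $cn^{-3/2}$. So union bounds over the first $n+1$ vertices of the unconditioned tree suffice. The contour is a simple random walk, and Hoeffding's inequality gives (T1), even with $\sqrt D$ in place of $D$. A label difference is a sum of independent centred increments along a path, so Hoeffding's inequality then gives (T2). Finally, degrees have exponential tails. So does the size of the tree of $+$ edges below a vertex, which is a Galton--Watson tree with geometric offspring of mean $1/3$.
\end{proof}

For an edge $v$ of $t$, let $X_v$ be the subtree below $v$. Let $Y_v$ be the tree formed by the later siblings of $v$ and their descendants, rooted at the upper end of $v$. The \emph{block} $B_v$ is the tree made of $v$ and its two \emph{sides} $X_v,Y_v$. We write $|\cdot|$ for the number of edges, and $b_v=|B_v|$.

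The first kind of move changes the type of one edge $e$ to $\kappa$, giving a tree $t^{e,\kappa}$. Set
\[
\cD_1(g)=\E\sum_{e:\ X_e\text{ typical}}\ \sum_\kappa\bigl(g(t)-g(t^{e,\kappa})\bigr)^2.
\]

The second is a \emph{transfer} in a block $B_v$. It takes an edge $e$ of one side, together with the subtree $T$ below it, from its corner $x$ to a corner $x'$ of the other side, keeping all types. It is \emph{admissible} if $B_v$ is typical before and after. Let $r$ be the number of vertices of $T$, and $r'$ the number of vertices in the subtree of the vertex of $x'$ before the move. The weight of the transfer is
\[
w=\begin{cases}
1&\text{if $x$ and $x'$ both belong to roots of sides,}\\
1/b_v&\text{if only $x'$ does,}\\
\min(1,r'/r)/b_v&\text{otherwise.}
\end{cases}
\]
Set
\[
\cD_2(g)=\E\sum_v\ \sum_{\text{admissible transfers in }B_v}w\,(\nabla g)^2.
\]

\subsection{A growth procedure}

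Fix $b\geq2$ and start from two trees with one vertex each. At step $i=1,\dots,b-1$, attach a new leaf in one of the $2i$ corners. At the first step the corner is uniform. At each later step, the corner of the most recent leaf has probability $(b-i+1)/(b+i)$, and every other corner has probability $1/(b+i)$.

\begin{lemma}\label{growth}
The result is a uniform pair of plane trees with $b-1$ edges in total. Given the pair, the order of appearance of its edges has the following law: take the vertices in uniformly random order, and for each in turn reveal, edge by edge, the missing part of the path to it from its root.
\end{lemma}

\begin{proof}
Explore a uniform pair in this way, and call \emph{target} the vertex currently aimed at. Before step $i$, the hidden part is a family of $2i$ plane trees, one for each corner, with $N=b-i$ edges in total. We claim that for $i\geq2$, given the past, the family and the target are uniform subject to the target lying in the tree at the most recent leaf.

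Assume this for some $i$. If the target is hidden, it is kept. Otherwise it is replaced by a uniform choice among the $N$ hidden vertices. So a family with a hidden target in the tree at a corner $y$ receives weight $1+1/N$ if $y$ is the corner of the most recent leaf, and $1/N$ otherwise. The number of such configurations does not depend on $y$, which gives the stated probabilities. Splitting the tree at $y$ along the first edge towards the target proves the claim for $i+1$. The first step is the same, with equal weights.
\end{proof}

Name the two initial corners $1$ and $2$. When a leaf is attached at step $i$, the part of the corner before the new edge keeps its name. The part after it is named $2i+1$, and the corner of the leaf is named $2i+2$. The names $y_1,\dots,y_{b-1}$ of the chosen corners are then independent. Changing $y_i$ alone moves a group of consecutive sibling edges, with their subtrees, to another corner. The group consists of the edge of step $i$ and the siblings that later grow from corner $2i+1$.

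\subsection{The variance}

\begin{proposition}\label{variance}
There is a negligible $\epsilon_n$ such that
\[
\Var g\lesssim\cS(g)+\cD_1(g)+\cD_2(g)+\epsilon_n\E g^2.
\]
\end{proposition}

\begin{proof}
Reveal the colour of the root. Then, for each edge $v$ in depth-first order, reveal $|X_v|$ and the type of $v$. Let $V_j$ be the second moment of the increment of the martingale of $g$ at the $j$th edge.

\emph{The colour of the root.} Let $I$ be the event that the root is black and the first edge leads to a leaf with increment $+1$. Let $I'$ be the event that the root is white and has a single child, with increment $-1$. Both have probability at least $1/24$, and both are known once the first edge has been treated. Rerooting at the leaf is a bijection from $I$ to $I'$, and it is a surgery by Lemma~\ref{local}. So $(\E[g\mid I]-\E[g\mid I'])^2\leq C\cS(g)$. Each of these two conditional means is within $C\sqrt{V_1}$ of the mean given the colour. It follows that
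\[
\Var g\leq C\cS(g)+C\sum_jV_j.
\]

\emph{One block.} Let $v$ be the $j$th edge. When we reach $v$, the size $b=b_v$ is known, and $B_v$ is uniform and independent of the other unexplored blocks. By Jensen's inequality, an upper bound for $V_j$ is obtained by conditioning on everything outside $B_v$, taking the variance of the mean of $g$ given $|X_v|$ and the type of $v$, and averaging. We work under this conditioning.

Given $|X_v|$, the difference between the means for two types is the mean of a difference $g(t)-g(t^{v,\kappa})$. Split this mean according to whether $X_v$ is typical. By Cauchy--Schwarz and Lemma~\ref{typical}, the variance due to the type is at most a constant times the term of $v$ in $\cD_1(g)$, plus a negligible multiple of $\E g^2$.

It remains to bound $V=\Var\psi$, where $\psi=\E\bigl[g\bigm||X_v|\bigr]-\E g$. Generate the two sides by Lemma~\ref{growth}, giving each new edge an independent type. Let $y_i'$ be an independent copy of $y_i$, and let $t'$ be the tree obtained by using $y_i'$ instead of $y_i$. Put
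\[
\nabla_ig=g(t)-g(t'),\qquad \nabla_i\psi=\E[\psi\mid y_{<i},y_i]-\E[\psi\mid y_{<i},y_i'],
\]
where the last term means the same function evaluated at $y_i'$. Since $V$ is also the covariance of $g$ and $\psi$, orthogonality of martingale increments gives
\[
V=\frac12\sum_i\E[\nabla_ig\,\nabla_i\psi]=\frac12\sum_i\E[(\nabla_i\psi)^2].
\]
The law of the sides chosen after step $i$ depends only on the number of corners on each side, and on the side of the most recent leaf. So $\nabla_i\psi=0$ unless $y_i$ and $y_i'$ lie on different sides.

Call a block \emph{safe} if it is typical and remains so after any one move of a group of consecutive siblings. There are only polynomially many such moves, and they are reversible, so a uniform block is unsafe with negligible probability. Each value of $|X_v|$ has probability at least $cn^{-3/2}$, so $\|\psi\|_\infty^2\leq Cn^{3/2}V$. Cauchy--Schwarz now gives
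\begin{equation}\label{cross}
V\leq\sum_i\E\bigl[(\nabla_ig)^2;\ \text{$y_i,y_i'$ on different sides, both blocks safe}\bigr]+\epsilon_n\E g^2.
\end{equation}

On the event in \eqref{cross}, the moved group has at most $D$ sibling edges. Move them one at a time, from first to last. Each step is an admissible transfer, and each transfer belongs to at most $D^2$ such group moves. It remains to bound the total probability of a given group move, conditionally on $t$.

The term $i=1$ only produces transfers between the roots of the sides, and these have weight $1$. For $i\geq2$, the symmetry between $y_i$ and $y_i'$ lets us assume, at the cost of a factor $2$, that $y_i'$ is not the corner of the most recent leaf. It then takes any given value with probability at most $1/b$. Moreover, the destination vertex must have appeared before every edge of the group. Suppose it is not the root of its side and has $r''$ vertices in its subtree. By Lemma~\ref{growth}, it appears before an edge with $r$ vertices below it with probability $r''/(r''+r)$. This is at most $\min(1,r'/r)$, because earlier transfers of the group only enlarge that subtree.

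So the sum in \eqref{cross} is $\lesssim$ the term of $v$ in $\cD_2(g)$. Averaging and summing over $j$ finishes the proof.
\end{proof}

\section{Canonical paths}\label{sec:paths}

\subsection{Sliding a subtree along a geodesic}

Let $A$ and $T$ be labelled trees with $n-1$ edges between them. The root label of $A$ is $0$ or $1$, and that of $T$ is $0$. Put $\rho(T)=1+\max|\ell_T|$. For a corner $x$ of $A$ and $\xi\in\{-1,0,1\}$, let $[x,\xi]\in\LT_n$ be the tree obtained by attaching $T$ at $x$ through a new edge of increment $\xi$, which we call the \emph{handle}. We list the root corner of $A$ twice, at the start and at the end of the contour. Successors of corners of $A$ are computed in $A$. There are three moves at a corner $z$:
\begin{itemize}
\item[(a)] from $[z,\xi]$ to $[s(z),\xi+1]$, when $\xi\leq0$ and $s(z)\neq\delta$;
\item[(b)] from $[z,\xi]$ to $[z',\xi]$, when $s(z)=s(z')$;
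\item[(c)] from $[z,1]$ to $[z,-1]$.
\end{itemize}

Moves (a) and (b) are single surgeries. They leave the labels of $T$ unchanged. The part of the word of $A$ that $T$ jumps over consists of at most two letters and two Dyck factors. So Lemma~\ref{local} applies, with windows around the two steps of the handle.

Move (c) lowers all of $T$ by two, and we perform it gradually. Let $c_0,\dots,c_J$ now denote the corners of $[z,1]$ that lie in $T$, and $c_{J+1}$ the next corner. Let $t_j$ be $[z,1]$ with the heights of $c_0,\dots,c_{j-1}$ lowered by $2$. Thus $t_0=[z,1]$ and $t_{J+1}=[z,-1]$. For $1\leq j\leq J$, both steps of the handle go down by one, and the step into $c_j$ has gained $2$. So $\Phi(t_j)$ has a digon, which contains the handle, and a hexagon. It therefore defines an element of $\sQ_n$.

We use only the following values of $j$, in order: the first visits of the contour of $T$ to the labels $0,-1,\dots,\min\ell_T$; its last visits to $\min\ell_T,\dots,-1,0$; and $J+1$. There are at most $2\rho(T)+1$ of them.

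Passing from one value $j$ to the next value $j'$ moves a pair $\up\up$ from the step into $c_j$ to the step into $c_{j'}$. For $j'\leq J$, the labels of these two corners in $T$ differ by at most one, and no label between them is below both. Hence this part of the word has bounded length once its Dyck factors are erased. The same is trivially true for $j'=J+1$. By Lemma~\ref{local}, move (c) is a sequence of at most $2\rho(T)$ surgeries.

Let $\cG_k(A,T,x)$ be the sum of $(\nabla g)^2$ over all the surgeries that make up moves (a), (b) and (c) at the first $k$ corners of the chain of $x$.

\begin{lemma}\label{slide}
Suppose that $\ell(x)+\xi\equiv\ell(x')+\xi'\pmod2$, and that the corners of $A$ from $x$ to $x'$ carry at most $k$ distinct labels. Then
\[
\bigl(g([x,\xi])-g([x',\xi'])\bigr)^2\leq Ck\rho(T)\bigl(\cG_k(A,T,x)+\cG_k(A,T,x')\bigr).
\]
\end{lemma}

\begin{proof}
Using (a), preceded by (c) whenever the increment is $1$, we can carry $T$ down any chain. Do this from both $x$ and $x'$, until reaching the least label found between them. The two corners reached have the same successor, and the two increments have the same parity. So (c) and (b) join the two trees. The whole path has at most $Ck\rho(T)$ surgeries.
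\end{proof}

\subsection{The congestion}

The heights in $t_j$ are not distances in general. However, they are still distances on $A$, which is what lets us read a path backwards.

\begin{lemma}\label{distance}
Let $j\in\{1,\dots,J\}$ be one of the values used above. In $\Phi(t_j)$, each vertex $u$ of $A$ is at distance $\ell(u)-H(\delta)$ from $\delta$. The distance from $\delta$ of each vertex of $T$ differs from that of $z$ by at most $\rho(T)$.
\end{lemma}

\begin{proof}
Chains show that the vertex of any corner $c$ is within distance $H(c)-H(\delta)$ of $\delta$. For the lower bounds, we build a function $\lambda$ on the vertices that changes by at most one along every arc.

Call $c_0,\dots,c_{j-1}$ \emph{low} and $c_j,\dots,c_J$ \emph{high}. Let $\beta$ be the least height of a low corner. Set $\lambda=H$ on $A$ and at $\delta$. For a vertex of $T$ with label $y$ in $[z,1]$, set
\[
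\lambda=\max\bigl(y-2,\min(y,\beta)\bigr).
\]
Then $\lambda=H$ at every corner that is not high. At a high corner we have $H-2\leq\lambda\leq H$, with $\lambda=H$ if $H\leq\beta$.

The required bound is clear for an arc with no high end. It holds for an arc with two high ends, because the formula is $1$-Lipschitz in $y$. It also holds when only the tail $c$ is high, since $\lambda$ then equals $H(c)-1$ at the head.

Finally, suppose only the head is high. We show that its height is below $\beta$, so that $\lambda=H$ at both ends. If the tail is in $A$, the arc passes over all the low corners, and this is immediate. If the tail is low, the head is below $H(c_{j-1})$. When $j$ is a first visit, $H(c_{j-1})=\beta$. When $j$ is a last visit, all high corners are above $H(c_{j-1})$, so no such arc exists.

Thus every vertex is at distance at least $\lambda-H(\delta)$ from $\delta$, and both claims follow.
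\end{proof}

For $h\geq1$, let $N_h(A,x)$ be the number of vertices $\mu$ of $A$ with the following property: $\mu$ has an ancestor at distance less than $h$, possibly itself, such that $x$ is a corner of that ancestor or of one of its children. Note that $N_h\geq1$.

\begin{proposition}\label{congestion}
For all $h,k,\rho\geq1$,
\[
\frac1{|\LT_n|}\sum_{(A,T,x):\ \rho(T)\leq\rho}N_h(A,x)\,\cG_k(A,T,x)\lesssim n\,h\min(k,\rho)\,\cS(g).
\]
\end{proposition}

\begin{proof}
Fix a surgery $(q,G,q')$ with $g(q)\neq g(q')$, so that degrees are $O(D)$, and fix a vertex $\delta$ of $q$. As $|\LT_n|=(n+2)|\sQ_n|$, it suffices to show that these data arise from $\lesssim nh\min(k,\rho)$ choices of $A,T,x,\mu$ and of a surgery in $\cG_k(A,T,x)$. Let $z$ be the corner at which the move is made.

Suppose first that $q$ comes from a labelled tree. Then $(q,\delta)$ determines that tree. The face of the handle is bordered by $G$, so there are boundedly many choices for $A,T,z$. In move (b) there are $O(D)$ choices for $z'$, since the arcs from these corners end at no more than two vertices of $q$. There are $\lesssim nh$ choices for $\mu$, its ancestor, and $x$.

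Now suppose that $q$ comes from some $t_j$ with $1\leq j\leq J$. The diagonal of the hexagon belongs to $G$. Guess it and erase it. We obtain a pointed map $M$, which is $\Phi(t_j)$ with the two edges of the digon merged. We recover the rest in three steps.

\emph{The corner $x$.} In each face of $M$, place a new vertex. Join it to those corners at which, going around the face in our fixed direction, the distance to $\delta$ is about to decrease. By the theorem of Bouttier, Di Francesco and Guitter \cite{BDG}, this construction yields a tree for every pointed bipartite planar map.

By Lemma~\ref{distance}, the chain in $t_j$ of any corner of $A$ is a geodesic. The face containing an edge of $A$ is bounded by arcs of such chains. So in that face the two selected corners are the ends of that edge. Thus the tree constructed from $M$ contains $A$, with its edges subdivided. The root of $A$ is the end of the root edge farther from $\delta$. Consequently, once we choose $\mu$, its ancestors in $A$ are determined by $M$. There are therefore $\lesssim nh$ choices for $\mu$ and the arc leaving $x$.

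\emph{The corner $z$.} Up to $z$, the chain of $x$ is the same in $t_j$ as in $A$. Here we identify $z$ with the corner just before the handle. Let $c$ and $s(c)$ be consecutive corners on this part of the chain.

All arcs entering $s(c)$ start in the maximal contour interval that ends just before $s(c)$ and has heights above $H(s(c))$. This interval contains $c$, and it contains neither of the two corners of $A$ next to the handle, whose height is at most $H(s(c))$. So it lies in $A$. By Lemma~\ref{distance}, all these arcs come from vertices farther from $\delta$.

Within the corner $s(c)$, the outgoing arc comes right after the incoming ones. It is thus the first edge leading closer to $\delta$ that we meet when turning from the arc of $c$, in a fixed direction. Hence the chain of $x$, up to and including the arc leaving $z$, can be read from $M$.

The corner $z$ is among the first $k$ on this chain. By Lemma~\ref{distance}, its distance from $\delta$ is within $\rho+C$ of that of the hexagon. This leaves at most $C\min(k,\rho)$ choices.

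\emph{The trees.} The arc leaving $z$ is the merged digon. Doubling it recovers $\Phi(t_j)$, with at most two choices for the root. Lemma~\ref{inject} then gives $t_j$, and hence $A$, $T$ and $j$ up to a bounded number of choices.
\end{proof}

\subsection{Changing the type of an edge}

\begin{proposition}\label{types}
We have $\cD_1(g)\lesssim n^{5/4}\cS(g)$.
\end{proposition}

\begin{proof}
Lemma~\ref{slide} and Proposition~\ref{congestion} with $h=k=1$ give
\begin{equation}\label{signs}
\frac1{|\LT_n|}\sum_{(A,T,z):\ \rho(T)\leq CDn^{1/4}}\bigl(g([z,1])-g([z,-1])\bigr)^2\lesssim n^{5/4}\cS(g).
\end{equation}

It is enough to join each type of $e$ to the type $+$. If the increment of $e$ is $-1$, no colour changes, and this is move (c).

Suppose the increment is $0$. Consider the tree of $+$ edges hanging from the lower end of $e$. Its labels must all go up by one. The subtrees attached to it by edges of other types keep their colours, and their labels go up by $0$ or $2$. In particular, changing the type of $e$ alters the labels in $X_e$ by at most $2$, and it does not affect (T1) or (T3).

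Go around this tree of $+$ edges and list what is met as $\omega_1,\dots,\omega_l$. Each item is a step $+$ away from the root, a step $-$ back towards it, or a hanging edge with its subtree. By (T3), $l\leq CD^2$. Let $t^{(i)}$ be the tree in which $e$ and $X_e$ are replaced by the sequence
\[
+\ \omega_1\cdots\omega_i\ -\ \omega_{i+1}\cdots\omega_l.
\]
Here the steps $+$ and $-$ are matched into edges of type $+$, and the hanging items keep their types. Then $t^{(l)}=t^{e,+}$.

Passing from $t$ to $t^{(0)}$ replaces $\dn\up\,W\,\dn\up$ in the word by $\dn\up\up\dn\,W$, where $W$ is the word of $X_e$. This is a surgery by Lemma~\ref{local}. To pass from $t^{(i)}$ to $t^{(i+1)}$, there are three cases.
\begin{itemize}
\item If $\omega_{i+1}$ is $-$, nothing changes.
\item If $\omega_{i+1}$ is $+$, the word changes from $\dn\,\dn\up\up$ to $\dn\up\up\,\dn$ in one window. This is a surgery.
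\item If $\omega_{i+1}$ is a hanging item, it crosses a step from a corner $z$ to $s(z)$, backwards. It goes either from $[s(z),0]$ to $[z,-1]$, or from $[s(z),-1]$ to $[z,0]$. The first is move (a) reversed. The second is (c) followed by (a), both reversed.
\end{itemize}

The path thus consists of $\lesssim1$ surgeries between labelled trees, and $\lesssim1$ moves counted in \eqref{signs}. Each of these is used by $\lesssim1$ pairs $(t,e)$. Indeed, the upper end of $e$ is an ancestor at distance $O(D)$ from the place of the move. The displayed sequence occupies $O(D^2)$ consecutive child edges of that ancestor, including the one leading to this place. Specifying these edges and $i$ determines $(t,e)$. The result follows by Cauchy--Schwarz.
\end{proof}

\subsection{Transfers}

\begin{proposition}\label{transfers}
We have $\cD_2(g)\lesssim n^{5/4}\cS(g)$.
\end{proposition}

\begin{proof}
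Fix a position of the moving edge $e$, either before or after the transfer. Consider the typical blocks $B_v$ that contain $e$ in one of their sides, and let $Z_v$ be the other side. We use three facts.

First, these blocks are nested, and consecutive sizes differ by at least $|Z_v|+1$. Therefore
\begin{equation}\label{harmonic}
\sum_v\frac{|Z_v|+1}{b_v}\leq1+\log n.
\end{equation}
Second, by (T3), there are at most $D+1$ of them in which $e$ is attached to the root of its side. Third, by (T1) and (T3) applied to the largest one, the number of them with $b_v\leq b$ is $\lesssim\sqrt b$. Since $b_v\geq r$, the third fact gives
\begin{equation}\label{depth}
\sum_v\frac1{b_v}\lesssim r^{-1/2}.
\end{equation}

By the first two facts, the admissible transfers that start from a given $(t,e)$ have total weight $\lesssim1$. So do those that end at a given $(t,e)$. If $e$ has type $+$, change its type to black, make the transfer, and change the type back. The first and last steps contribute $\lesssim\cD_1(g)$ in total, which is covered by Proposition~\ref{types}.

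We are left with transfers that preserve the colour of the root of $T$. They go from some $[x,\xi]$ to some $[x',\xi']$ as in Lemma~\ref{slide}, where $A$ is the tree without $e$ and $T$. Let $a=b_v-r$ be the number of edges of the block that remain in $A$. Removing a subtree cuts one interval out of the contour, so (T1) and (T2) hold for this remainder with $2D$ in place of $D$. Write
\[
\rho_u=CDu^{1/4},\qquad h_u=CDu^{1/2},
\]
rounded up to integers, with $C$ large. Then $\rho(T)\leq\rho_r$, and Lemma~\ref{slide} applies with $k=\rho_a\leq\rho_n$. Also, by (T1), the first $u$ vertices of any subtree of the remainder are at distance less than $h_u$ from the root of that subtree.

We split the values of $r$ and $a$ into dyadic classes, of which there are $\lesssim1$. In each class we bound the total weight attached to a given $(A,T,x)$ or $(A,T,x')$, and apply Proposition~\ref{congestion}.

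\emph{Transfers between the roots of the sides.} At either end, the total weight is $\lesssim1$. The vertex at that end is the root of the block or a child of it, so $N_{h_a}\geq a$. Take $k=\rho_a$, $\rho=\rho_n$ and $h=h_a$. The contribution is
\[
\lesssim\frac1a\cdot\rho_a\rho_n\cdot n\,h_a\,\rho_a\,\cS(g)\lesssim n^{5/4}\cS(g).
\]

\emph{Other transfers: the path from $x$.} A non-root vertex of $Z_v$ with $r'$ vertices in its subtree has at least $\min(r,r')$ descendants at distance less than $h_r$. Each vertex is counted in this way for at most $h_r$ ancestors, and each vertex has at most $D+1$ corners. So the weights of all destinations in $Z_v$, including the corners of its root, sum to
\[
\lesssim\frac{(|Z_v|+1)\,r^{-1/2}+1}{b_v}.
\]
By \eqref{harmonic} and \eqref{depth}, the total weight attached to $(A,T,x)$ is $\lesssim r^{-1/2}$. Take $k=\rho_n$, $\rho=\rho_r$ and $h=1$. The contribution is
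\[
\lesssim r^{-1/2}\cdot\rho_n\rho_r\cdot n\,\rho_r\,\cS(g)\lesssim n^{5/4}\cS(g).
\]

\emph{Other transfers: the path from $x'$.} For each $v$ there are $2|Z_v|+1$ possible origins. If $x'$ is not at the root of its side, each has weight at most $N_{h_r}(A,x')/(rb_v)$, and we sum using \eqref{harmonic}. For the at most $D+1$ blocks in which $x'$ is at the root of its side, the weights sum to at most
\[
\frac{2a}{a+r}\leq\frac{2\min(a,r)}r\leq\frac{2N_{h_r}(A,x')}r
\]
per block. So the total weight attached to $(A,T,x')$ is $\lesssim N_{h_r}(A,x')/r$. Take $k=\rho_n$, $\rho=\rho_r$ and $h=h_r$. The contribution is
\[
\lesssim\frac1r\cdot\rho_n\rho_r\cdot n\,h_r\,\rho_r\,\cS(g)\lesssim n^{5/4}\cS(g).\qedhere
\]
\end{proof}

\section{The final bound}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f$ be a function on $\sQ_n$ with mean zero. Let $\mathcal B$ be the set of quadrangulations with a vertex of degree at least $D$, and put $g=f1_{\mathcal B^c}$. Propositions~\ref{variance}, \ref{types}, \ref{transfers} and~\ref{surgery} give
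\[
\Var g\lesssim n^{5/4}\cE(g)+\epsilon_n\E f^2.
\]

A flip changes each degree by at most one. So from any $q\in\mathcal B$ at most $CD$ flips leave $\mathcal B$: each must remove an edge at a fixed vertex of degree between $D$ and $D+1$. Hence
\[
\cE(g)\leq2\cE(f)+CD\,\E[f^21_{\mathcal B}].
\]
We also have $\Var f\leq2\Var g+2\E[f^21_{\mathcal B}]$, and Proposition~\ref{degrees} bounds $\E[f^21_{\mathcal B}]$. Altogether,
\[
\Var f\lesssim n^{5/4}\cE(f)+n^{-6}\Var f.
\]
Since $D=n^{o(1)}$, the last term can be absorbed for large $n$. Therefore
\[
\nu_n\geq cD^{-C}n^{-9/4}\geq n^{-9/4}\exp\bigl(-C(\log n)^{2/3}\bigr).
\]
The chain is irreducible for every $n$ by \cite{Car}, so the remaining values of $n$ are covered by enlarging $C$.

Every non-trivial transition of $\FF^n$ is made by $\F^n$ with at least $(2n-1)/(2n)$ times its probability. So the bound also holds for $\F^n$. Finally, all three chains stay put with probability at least $1/3$, so their eigenvalues are at least $-1/3$. Their state spaces have at most $12^n$ elements. By the standard estimate \cite[Theorem 12.4]{LP}, the mixing time is at most $Cn$ times the inverse of the spectral gap, which is at most $n^{13/4+o(1)}$.
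\end{proof}

\end{document}
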